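\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{ThmAll}}
\newtheorem*{thmB}{Theorem \ref{ThmExact}}
\newtheorem*{thmC}{Theorem \ref{ThmFail}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\soc}{soc}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bfx}{\mathbf{x}}

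\begin{document}
\title[The largest tangent space to the Hilbert scheme of points]{On the largest tangent space to the Hilbert scheme of points in $\A^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second conjecture of Brian\c{c}on and Iarrobino predicts that a lexsegment ideal has the largest tangent space on $\Hilb^d\A^n$. We prove it, for all $d$ and all $n\geq3$, up to an additive error $O(d^{1-1/n})$, which is the order of the square root of the main term. For $n\geq 4$ we find the exact maximum along an explicit family of lengths, with $r$ members strictly between the colengths of $\mm^r$ and $\mm^{r+1}$ for each large $r$. We also show that an error term is needed: in every dimension $n\geq 3$, the conjecture itself holds only for a set of lengths of density zero.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\kk[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. The Hilbert scheme $\Hilb^d\A^n$ parametrizes the ideals $I\subseteq S$ of colength $d$, and its tangent space at $[I]$ is $T(I)=\Hom_S(I,S/I)$. It is smooth for $n\leq 2$ by Fogarty's theorem \cite{Fo}. For $n\geq 3$ it is usually singular, and one would like to know how large $T(I)$ can be. In 1978 Brian\c{c}on and Iarrobino proposed an answer, first for special lengths and then for all of them. Let $E(d)$ be the lexsegment ideal of colength $d$ that lies between two consecutive powers of $\mm$.

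\begin{conj}[\cite{BI}]\label{C1}
If $d=\binom{r+n-1}{n}$, then $[\mm^r]$ has the largest tangent space on $\Hilb^d\A^n$.
\end{conj}

\begin{conj}[\cite{BI}]\label{C2}
For every $d$, the point $[E(d)]$ has the largest tangent space on $\Hilb^d\A^n$.
\end{conj}

The closest earlier results concern $n=3$. Ramkumar and Sammartano \cite[Theorem 4.2]{RS} showed that $\dim T(I)\leq\frac43\dim T(\mm^r)$ when $d\leq\binom{r+2}{3}$. Refining their method, Mackenzie and Rezaee \cite{MR} obtained $\dim T(I)\leq(2r+1)d-2\binom{r+2}{4}$ for $\binom{r+2}{3}\leq d<\binom{r+3}{3}$, which proves Conjecture \ref{C1} for $n=3$. Rezaee \cite{Re} conjectured a necessary condition for a point to be the most singular one, and Rezaee and Saberi \cite{ReS} verified it for $n=3$ and several families of lengths. On the other hand, Conjecture \ref{C2} is false for $n=3$: Sturmfels \cite{St} found two counterexamples, and infinitely many appear in \cite[Theorem 5.2]{RS}.

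Our main result is that Conjecture \ref{C2} is nevertheless nearly true, for every length and in every dimension. Write $\mu(I)$ for the minimal number of generators of $I$, and $s(I)=\dim\soc(S/I)$.

\begin{thmA}
For each $n\geq3$ there is a constant $C_n$ such that, for all $d\geq 1$ and all $[I]\in\Hilb^d\A^n$,
$$
\dim T(I)\;\leq\;\mu\big(E(d)\big)\,s\big(E(d)\big)+C_n\,d^{1-\frac1n}\;\leq\;\dim T\big(E(d)\big)+C_n\,d^{1-\frac1n}.
$$
\end{thmA}

When $d$ lies between the colengths of $\mm^r$ and $\mm^{r+1}$, the main term has order $r^{2n-2}$. Conjecture \ref{C1} would only locate the maximum in a window of order $r^{2n-3}$, whereas Theorem \ref{ThmAll} locates it up to $O(r^{n-1})$. The exponent $1-\frac1n$ in the first inequality is optimal, see Remark \ref{RemSharp}.

For a family of lengths we can remove the error.

\begin{thmB}
Let $n\geq4$, let $r$ be sufficiently large in terms of $n$, and let $0\leq\kappa\leq r$. Then Conjecture \ref{C2} holds for $d=\binom{r+n}{n}-\binom{r-\kappa+n-1}{n-1}$, and the largest tangent space has dimension
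$$
\left[\binom{r+n}{n-1}-\binom{r-\kappa+n-1}{n-2}\right]\left[\binom{r+n-1}{n-1}-\binom{r-\kappa+n-2}{n-2}\right]+\binom{\kappa+n-2}{n-1}.
$$
\end{thmB}

Here $E(d)=x_1^\kappa\mm^{r-\kappa}+\mm^{r+1}$, and only the case $\kappa=0$ falls under Conjecture \ref{C1}. For most lengths, however, the error cannot be removed.

\begin{thmC}
Let $n\geq3$. The number of $d\leq N$ for which Conjecture \ref{C2} holds is $O(N^{1-\frac1{4n}})$. Moreover, there is $a_n>0$ such that, for infinitely many $d$, some $[I]\in\Hilb^d\A^n$ satisfies
$$
\dim T(I)\geq\dim T\big(E(d)\big)+a_n\,d^{\frac2n-\frac2{n^2}}.
$$
\end{thmC}

We do not determine the exact maximum for every $d$, nor the exact order of its largest excess over $\dim T(E(d))$; see Question \ref{Q}.

The proof of the upper bound starts from the idea, used in \cite[Section 4]{RS} and \cite{MR}, of viewing $S/I$ as a module over fewer variables. We bound $\dim T(I)$ by the dimensions of the endomorphism rings of $S/I$ over a flag of subrings. We then slice $S/I$ and $S/E(d)$ along the last variable. After a small adjustment of $d$, the two sequences of lengths of the slices cross only once, and we pass to $n-1$ variables at the crossing.

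\medskip
\noindent{\bf Organization.}
Section \ref{S1} sets up the combinatorics and reduces the problem to spaces of homomorphisms. Section \ref{S2} compares these spaces with their lexicographic counterparts. Theorems \ref{ThmAll} and \ref{ThmExact} are proved in Section \ref{S3}, and Theorem \ref{ThmFail} in Section \ref{S4}.

\section{Staircases and the tangent space}\label{S1}

The field $\kk$ is infinite, and dimensions are taken over $\kk$. All constants, including those implicit in $O(\cdot)$, depend only on $n$. We write $z=x_n$ and $y=x_{n-1}$.

A monomial ideal is {\bf strongly stable} if its set of monomials is closed under replacing a factor $x_j$ by $x_i$ with $i<j$. The number $\dim T(I)$ does not decrease on passing to a generic initial ideal, it is independent of $\kk$ when $I$ is monomial, and generic initial ideals are strongly stable in characteristic $0$; see \cite[Section 1]{RS}. Hence, over any $\kk$, the maximum of $\dim T(I)$ on $\Hilb^d\A^n$ is attained at a strongly stable ideal.

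\begin{definition}
A {\bf staircase} is the set $M$ of monomials outside a strongly stable ideal $I$ of finite colength. We allow $M=\emptyset$, and we also write $M$ for the module $S/I$. For $t\geq0$ set
$$
\partial M=\{v\,:\,vz\in M\},\qquad M_t=\{v\in\kk[x_1,\ldots,x_{n-1}]\,:\,vz^t\in M\}.
$$
For $0\leq k\leq n$, let $g_k(M)$ be the number of monomials of $M$ involving only $x_1,\ldots,x_{n-k}$.
\end{definition}

The set $\partial M$ is a staircase, isomorphic as a module to $zM$. The {\bf levels} $M_t$ are staircases in $n-1$ variables. All our notation applies to them with $n-1$ in place of $n$; for instance, $\partial(M_t)$ is formed using $x_{n-1}$. From the definitions and strong stability we get
\begin{equation}\label{EqLevels}
(\partial M)_t=M_{t+1},\qquad \partial(M_t)\subseteq M_{t+1}\subseteq M_t,\qquad g_k(\partial^tM)=g_{k-1}(M_t).
\end{equation}
Strong stability also gives $\soc M=(0:_Mz)$. If $M\ne\emptyset$, deleting the power of $x_i$ is a bijection from the minimal generators of $I$ with last variable $x_i$ to the monomials of $M$ in $x_1,\ldots,x_{i-1}$. Thus
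\begin{equation}\label{EqMuS}
s(I)=|M_0|=g_1(M),\qquad \mu(I)=g_1(M)+\cdots+g_n(M).
\end{equation}
As in \cite{RS}, a {\bf socle map} is a homomorphism with image in the socle. The socle maps form a subspace of $T(I)$ of dimension $\mu(I)s(I)$.

List the monomials by degree, and within each degree in increasing lexicographic order:
$$
1,\ z,\ y,\ \ldots,\ x_1,\ z^2,\ yz,\ y^2,\ \ldots
$$
The finite initial segments of this list are the {\bf lex staircases}. The one of size $d$ corresponds to $E(d)$. If $\Lambda$ is lex, so are $\partial\Lambda$ and all $\Lambda_t$. Adding to any staircase the first monomial that it misses produces a staircase.

\begin{definition}
Let $1\leq k\leq n$. A {\bf $k$-block} is the set of monomials with a given degree and given exponents of $x_1,\ldots,x_{n-k}$. A staircase is {\bf $k$-round} if it is lex and is a union of $k$-blocks. For a lex staircase $\Lambda$, we denote by $\Lambda^{[k]}$ the smallest $k$-round staircase containing it.
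\end{definition}

Each $k$-block is an interval of the list. The first monomials of the $k$-blocks are exactly the $uz^a$ with $u\in\kk[x_1,\ldots,x_{n-k}]$. A $2$-block has the form $uz^a,uyz^{a-1},\ldots,uy^a$. If $\Lambda$ is $k$-round, then so is $\partial\Lambda$. If moreover $k\geq2$, then $\Lambda$ and all its levels are $(k-1)$-round, $\Lambda$ is symmetric in $y$ and $z$, and
\begin{equation}\label{EqRound}
\Lambda_{t+1}=\partial(\Lambda_t).
\end{equation}

The next lemma is a form of the well-known extremality of $E(d)$, cf. \cite{ERV,Va}. We include the short proof.

\begin{lemma}\label{LemLex}
Let $M$ be a staircase, $\Lambda$ a lex staircase, and $j\geq0$.
\begin{enumerate}
\item If $|M|\geq|\Lambda|$, then $|\partial^jM|\geq|\partial^j\Lambda|$.
\item If $|M|\leq|\Lambda|$, then $\sum_{t<j}|M_t|\leq\sum_{t<j}|\Lambda_t|$, and $g_k(M)\leq g_k(\Lambda)$ for all $k$.
\end{enumerate}
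\end{lemma}

\begin{proof}
All the quantities attached to $\Lambda$ increase with $\Lambda$, and $|M|=|\partial^jM|+\sum_{t<j}|M_t|$. So everything follows by iteration once we know that $|M|=|\Lambda|$ implies $|M_0|\leq|\Lambda_0|$. We use induction on $n$, the case $n=1$ being clear.

Suppose $|M_0|>|\Lambda_0|$, and let $\Gamma$ be the smallest $2$-round staircase strictly containing $\Lambda$. A $2$-block has just one monomial not divisible by $z$, so $|\Gamma_0|=|\Lambda_0|+1\leq|M_0|$. By \eqref{EqLevels}, \eqref{EqRound} and (i) in $n-1$ variables, we get $|M_t|\geq|\Gamma_t|$ for all $t$. Hence $|M|\geq|\Gamma|>|\Lambda|$, a contradiction.
\end{proof}

Let $R_k=\kk[x_{n-k+1},\ldots,x_n]$. Over $R_k$, a staircase $M$ is a direct sum of $g_k(M)$ nonzero cyclic modules. Define
$$
h_k(M,N)=\dim\Hom_{R_k}(M,N),\qquad h_k(M)=h_k(M,M).
$$

\begin{prop}\label{PropT}
Let $n\geq3$, and let $M$ be the staircase of $I$. Then
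$$
\dim T(I)\leq|M|+2h_2(M)+\sum_{k=3}^{n-1}h_k(M).
$$
\end{prop}

\begin{proof}
Put $e_k=\dim\Ext^1_{R_k}(M,M)$, so that $e_n=\dim T(I)$. Write $R_k=R_{k-1}[x]$. The endomorphism $x\otimes1-1\otimes x$ of $R_k\otimes_{R_{k-1}}M$ is injective with cokernel $M$. This gives an exact sequence
\begin{multline*}
0\to\Hom_{R_k}(M,M)\to\Hom_{R_{k-1}}(M,M)\to\Hom_{R_{k-1}}(M,M)\\
\to\Ext^1_{R_k}(M,M)\to\Ext^1_{R_{k-1}}(M,M),
\end{multline*}
whence $e_k\leq h_k(M)+e_{k-1}$. Over $R_2$, the alternating sum of the numbers $\dim\Ext^i(M,M)$ vanishes because $M$ has rank $0$, and $\Ext^2(M,M)$ is dual to $\Hom(M,M)$, cf. \cite[Lemma 2.2]{RS}. So $e_2=2h_2(M)$. Finally, $h_n(M)=|M|$.
\end{proof}

\section{Comparison of spaces of homomorphisms}\label{S2}

In this section we bound $h_k$ for a pair of staircases by its value on a lexicographic pair, plus a linear correction. The main statement is Proposition \ref{PropPair}. We begin by lowering the number of variables.

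\begin{lemma}\label{LemSlice}
Let $M,N$ be staircases, $2\leq k\leq n$, and $\tau\geq0$. Then
$$
h_k(M,N)\leq\sum_{t<\tau}g_{k-1}(M_t)\,|N_t|+\sum_{t\geq\tau}h_{k-1}(M_\tau,N_t),
$$
with equality if $M$ and $N$ are $k$-round.
\end{lemma}

\begin{proof}
The kernel of the restriction $\Hom_{R_k}(M,N)\to\Hom_{R_k}(zM,zN)$ is $\Hom_{R_k}(M,\soc N)$. Also, the quotients $z^tN/z^{t+1}N\cong N_t$ are killed by $z$. These two remarks give, respectively,
\begin{equation}\label{EqTwo}
h_k(M,N)\leq g_k(M)|N_0|+h_k(\partial M,\partial N),\qquad h_k(M,N)\leq\sum_{t\geq0}h_{k-1}(M_0,N_t).
\end{equation}
Apply the first inequality $\tau$ times, and then the second.

A $k$-round staircase is a direct sum of modules $R_k/\nn^a$ with $a\geq1$, where $\nn=\mm\cap R_k$. The dimension of $\Hom(R_k/\nn^a,R_k/\nn^b)$ is the number of monomials of $R_k$ with degree in $[b-a,b-1]$. Setting apart those of degree $b-1$ gives equality in the first formula of \eqref{EqTwo}. Sorting them by the exponent of $z$ gives equality in the second.
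\end{proof}

Taking $\tau$ large, we obtain for $k\geq2$
\begin{equation}\label{EqZ}
h_k(M)\leq\sum_{t\geq0}g_{k-1}(M_t)|M_t|,\qquad\text{with equality if $M$ is $k$-round.}
\end{equation}
In particular, $h_k$ is increasing on $k$-round staircases. For $k=1$, the formula $\dim\Hom(\kk[z]/z^a,\kk[z]/z^b)=\min(a,b)$ shows that
\begin{equation}\label{EqH1}
h_1(M,N)=\sum_{t\geq0}|M_t||N_t|.
\end{equation}

Now let $Z$ be a staircase and $W$ a lex staircase with $|Z|\geq|W|$, and let $b_0\geq b_1\geq\cdots$ be real numbers. By Lemma \ref{LemLex}(i), each tail sum of the sequence $|Z_t|-|W_t|$ is nonnegative. Summation by parts therefore gives
\begin{equation}\label{EqAbel}
\sum_{t\geq0}b_t\big(|Z_t|-|W_t|\big)\leq b_0\big(|Z|-|W|\big).
\end{equation}

\begin{lemma}\label{LemOne}
Let $X,Z$ be staircases and $\Lambda,W$ lex staircases, with $|X|\leq|\Lambda|$ and $|Z|\geq|W|$. Then
$$
h_1(X,Z)\leq h_1(\Lambda,W)+g_1(\Lambda)\big(|Z|-|W|\big).
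$$
\end{lemma}

\begin{proof}
Since $|Z_t|$ is non-increasing, Lemma \ref{LemLex}(ii) and summation by parts in \eqref{EqH1} give $h_1(X,Z)\leq h_1(\Lambda,Z)$. Now use \eqref{EqAbel} with $b_t=|\Lambda_t|$.
\end{proof}

To extend this to all $k$, we tie the two arguments together by an auxiliary staircase $Y$.

\begin{prop}\label{PropPair}
Let $1\leq k\leq n$, let $\Lambda$ be $k$-round, and let $X,Y$ be staircases such that
$$
|X|\leq|\Lambda|,\qquad |Y|\geq|\partial\Lambda|,\qquad \partial X\subseteq Y.
$$
Let $j\geq0$ and $W=\partial^{j+1}\Lambda$. Then every staircase $N$ satisfies
$$
h_k(X,N)\leq h_k(\Lambda,W)+g_k(\Lambda)\big(|N\cup\partial^jY|-|W|\big).
$$
\end{prop}

\begin{proof}
Set $Z=N\cup\partial^jY$. This is a staircase, and $|Z|\geq|W|$ by Lemma \ref{LemLex}(i). We use induction on $k$. For $k=1$ we have $h_1(X,N)\leq h_1(X,Z)$ by \eqref{EqH1}, and Lemma \ref{LemOne} applies.

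Let $k\geq2$, and let $\tau$ be the least index with $|Y_\tau|\geq|\Lambda_{\tau+1}|$. We claim that $|X_t|\leq|\Lambda_t|$ for $t\leq\tau$. For $t=0$ this is Lemma \ref{LemLex}(ii). For $1\leq t\leq\tau$ it follows from $X_t\subseteq Y_{t-1}$ and the choice of $\tau$. Put $\gamma_t=g_{k-1}(\Lambda_t)$, a non-increasing sequence with $\gamma_0=g_k(\Lambda)$. By the claim and Lemma \ref{LemLex}(ii),
$$
g_{k-1}(X_t)|N_t|\leq\gamma_t|Z_t|\qquad\text{for }t<\tau.
$$
The triple $\Lambda_\tau,X_\tau,Y_\tau$ satisfies the hypotheses for $k-1$, because $\partial(\Lambda_\tau)=\Lambda_{\tau+1}$ and $\partial(X_\tau)\subseteq X_{\tau+1}\subseteq Y_\tau$. For $t\geq\tau$ and $j'=t-\tau+j$, we have $\partial^{j'+1}(\Lambda_\tau)=W_t$ and $N_t\cup\partial^{j'}(Y_\tau)\subseteq N_t\cup Y_{t+j}=Z_t$. By induction,
$$
h_{k-1}(X_\tau,N_t)\leq h_{k-1}(\Lambda_\tau,W_t)+\gamma_\tau\big(|Z_t|-|W_t|\big)\qquad\text{for }t\geq\tau.
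$$
Lemma \ref{LemSlice}, which is an equality for the pair $\Lambda,W$, now yields
$$
h_k(X,N)-h_k(\Lambda,W)\leq\sum_{t\geq0}\gamma_{\min(t,\tau)}\big(|Z_t|-|W_t|\big),
$$
and we conclude by \eqref{EqAbel}.
\end{proof}

\section{Extremality of the lexsegment ideal}\label{S3}

We now estimate the right-hand side of Proposition \ref{PropT}. The terms are treated together: for $k\geq3$ our bound on $h_k$ has a loss, which is paid for by a gain in $h_2$.

Let $n\geq3$ and $c\in\{1,2\}$. For a staircase $M$ and a lex staircase $\Lambda$, define
$$
D_c(M,\Lambda)=c\big(h_2(M)-h_2(\Lambda^{[2]})\big)+\sum_{k=3}^{n-1}\big(h_k(M)-h_k(\Lambda^{[k]})\big).
$$

\begin{prop}\label{PropMain}
Let $r\geq 0$, and let $\Lambda$ be a lex staircase containing all monomials of degree less than $r$ and none of degree greater than $r$. Let $M$ be a staircase with $|M|\leq|\Lambda|$.
\begin{enumerate}
\item We have $D_c(M,\Lambda)\leq O\big((r+1)^{n-1}\big)$.
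\item If $n\geq4$, $\Lambda$ is $(n-1)$-round, and $r$ is large in terms of $n$, then $D_c(M,\Lambda)\leq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Replacing $\Lambda$ by $\Lambda^{[2]}$, we may assume that $\Lambda$ is $2$-round. Set $\delta_t=|\Lambda_t|-|M_t|$. By Lemma \ref{LemLex}, \eqref{EqLevels} and \eqref{EqRound}, we have $\delta_0\geq0$, and $\delta_t\leq0$ implies $\delta_{t+1}\leq0$. Let $\tau\geq0$ be the least index with $\delta_{\tau+1}\leq0$. Then $\tau\leq r$, and
\begin{equation}\label{EqCross}
\delta_t>0\ \text{ for }1\leq t\leq\tau,\qquad \delta_t\leq0\ \text{ for }t>\tau,\qquad -\sum_{t>\tau}\delta_t\leq\sum_{t\leq\tau}\delta_t.
\end{equation}
Put $\rho=r-\tau$. The level $\Lambda_\tau$ satisfies the degree hypothesis with $\rho$ in place of $r$.

\smallskip
\underline{Step 1:} the terms with $3\leq k\leq n-1$. There are none if $n=3$.

Fix $k$, and set $\Gamma=\Lambda^{[k]}$, $\gamma_t=g_{k-1}(\Gamma_t)$ and $\eta=|\Gamma_{\tau+1}\setminus\Lambda_{\tau+1}|$. We have $\gamma_\tau\leq(\rho+1)^{n-k}$. Since $\Gamma\setminus\Lambda$ lies in a single $k$-block, $\eta\leq(r+1)^{k-2}$. In case (ii), $\eta=0$.

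Starting from $M_{\tau+1}$, repeatedly add the first missing monomial until the size is at least $|\Gamma_{\tau+1}|$, and call the result $Y$. At most $\eta$ monomials are added. They lie in $\Gamma_{\tau+1}$, so they have degree at most $r$. As $\partial^{t-\tau-1}(M_{\tau+1})\subseteq M_t$, it follows that
$$
\sum_{t>\tau}\big|\partial^{t-\tau-1}Y\setminus M_t\big|\leq(r+1)\eta.
$$
For each $t>\tau$, apply Proposition \ref{PropPair} for $k-1$ to the triple $\Gamma_\tau,M_\tau,Y$, with $N=M_t$ and $j=t-\tau-1$, so that $W=\Gamma_t$. Adding the results and using \eqref{EqCross}, we get
$$
\sum_{t>\tau}\big(h_{k-1}(M_\tau,M_t)-h_{k-1}(\Gamma_\tau,\Gamma_t)\big)\leq\gamma_\tau\Big(\sum_{t\leq\tau}\delta_t+(r+1)\eta\Big).
$$
For $t<\tau$, Lemma \ref{LemLex}(ii) gives $g_{k-1}(M_t)|M_t|-\gamma_t|\Gamma_t|\leq-\gamma_t\delta_t\leq-\gamma_\tau\delta_t$. Hence, by Lemma \ref{LemSlice},
$$
h_k(M)-h_k(\Gamma)\leq h_{k-1}(M_\tau)-h_{k-1}(\Gamma_\tau)+\gamma_\tau\delta_\tau+\gamma_\tau(r+1)\eta.
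$$
Since $\Gamma_\tau$ is $(k-1)$-round and contains $\Lambda_\tau$, we have $h_{k-1}(\Gamma_\tau)\geq h_{k-1}\big((\Lambda_\tau)^{[k-1]}\big)$. So the sum over $k$ of the differences $h_{k-1}(M_\tau)-h_{k-1}(\Gamma_\tau)$ is at most $D_1(M_\tau,\Lambda_\tau)$. By (i) in $n-1$ variables, this is at most $O((\rho+1)^{n-2})$. Therefore
\begin{equation}\label{EqStep1}
\sum_{k=3}^{n-1}\big(h_k(M)-h_k(\Lambda^{[k]})\big)\leq O\big((\rho+1)^{n-2}(\delta_\tau+1)\big)+\mathcal E,
\end{equation}
where $\mathcal E=n(r+1)^{n-1}$ in case (i), and $\mathcal E=0$ in case (ii).

\smallskip
\underline{Step 2:} the term with $k=2$.

Set $\beta_t=g_1(\Lambda_t)$, so that $\beta_\tau\leq(\rho+1)^{n-2}$. Let $P\subseteq\Lambda_\tau$ be the lex staircase in $n-1$ variables of size $|M_\tau|$. Lemma \ref{LemOne} gives
$$
h_1(M_\tau,M_\tau)\leq h_1(P,P)\leq h_1(P,\Lambda_\tau),\qquad h_1(M_\tau,M_t)\leq h_1(P,\Lambda_t)-\beta_\tau\delta_t\quad\text{for }t>\tau.
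$$
For $t<\tau$ we have $g_1(M_t)|M_t|-\beta_t|\Lambda_t|\leq-\beta_t\delta_t$. By Lemma \ref{LemSlice} and \eqref{EqCross},
\begin{equation}\label{EqStep2}
h_2(M)-h_2(\Lambda)\leq\beta_\tau\delta_\tau-(\beta_0-\beta_\tau)\delta_0-\sigma,
\end{equation}
where $\sigma=\sum_{t\geq\tau}\big(h_1(\Lambda_\tau,\Lambda_t)-h_1(P,\Lambda_t)\big)\geq 0$.

We bound $\sigma$ from below. Let $i(v)$ be the exponent of $x_{n-1}$ in $v$. By \eqref{EqH1}, each $v\in\Lambda_\tau\setminus P$ contributes to $\sigma$ the number of monomials of $\partial^\tau\Lambda$ in which $x_{n-1}$ has exponent $i(v)$. Since $\partial^\tau\Lambda$ is symmetric in $x_{n-1}$ and $x_n$,
$$
\sigma=\sum_{v\in\Lambda_\tau\setminus P}|\Lambda_{\tau+i(v)}|.
$$
The level $\Lambda_{\tau+i}$ contains all monomials of degree less than $\rho-i$ in $n-1$ variables. So each $v$ with $i(v)\leq\rho/2$ contributes at least $(\rho/2)^{n-1}/(n-1)!$.

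The set $\Lambda_\tau\setminus P$ is an interval of $\delta_\tau$ monomials of degree at most $\rho$ in the list for $n-1$ variables. It consists of final segments of $2$-blocks, followed by at most $\rho$ further monomials. In case (ii) there are no further monomials, because $n\geq4$ makes $\Lambda_\tau$ $2$-round. Along a final segment, $i(v)$ takes the values $b,b-1,\ldots,0$ for some $b\leq\rho$, and at least half of these are at most $\rho/2$. Hence there is a constant $a>0$ such that
\begin{equation}\label{EqSigma}
\sigma\geq a\rho^{n-1}\max(\delta_\tau-\rho,0)\ \text{ in case (i)},\qquad \sigma\geq a\rho^{n-1}\delta_\tau\ \text{ in case (ii)}.
\end{equation}

\smallskip
\underline{Step 3:} conclusion. By \eqref{EqStep1} and \eqref{EqStep2}, there is a constant $C$ such that
\begin{equation}\label{EqTotal}
D_c(M,\Lambda)\leq C(\rho+1)^{n-2}(\delta_\tau+1)-\sigma-(\beta_0-\beta_\tau)\delta_0+\mathcal E.
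\end{equation}
Choose $\rho_0$ so that $a\rho^{n-1}\geq2C(\rho+1)^{n-2}$ for all $\rho\geq\rho_0$. When $\rho<\rho_0$, the size of $\Lambda_\tau$ is bounded by a constant, and hence so are $\delta_\tau$, $\beta_\tau$ and the first term of \eqref{EqTotal}.

This proves (i) for $\rho<\rho_0$. For $\rho\geq\rho_0$, \eqref{EqSigma} and \eqref{EqTotal} give $D_c(M,\Lambda)\leq C(\rho+1)^{n-1}+\mathcal E$, so (i) holds as well.

For (ii), suppose first that $\delta_0=0$. Then every $\delta_t$ is nonpositive, and so every $\delta_t$ is zero, as their sum is nonnegative. By \eqref{EqZ} and Lemma \ref{LemLex}(ii), we get $h_k(M)\leq h_k(\Lambda)$ for $2\leq k\leq n-1$.

Suppose now that $\delta_0\geq1$, so that $\delta_\tau\geq1$ too. If $\rho\geq\rho_0$, then $\sigma$ is at least the first term of \eqref{EqTotal}, by \eqref{EqSigma}. If $\rho<\rho_0$, note that $\beta_0\geq r$ since $1,x_1,\ldots,x_1^{r-1}\in\Lambda$. Thus $(\beta_0-\beta_\tau)\delta_0$ exceeds that term once $r$ is large. In both cases $D_c(M,\Lambda)\leq0$.
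\end{proof}

It remains to evaluate the bound on lex staircases. In view of \eqref{EqZ}, we set
$$
Q(\Lambda)=|\Lambda|+\sum_{t\geq0}\Big(2g_1(\Lambda_t)+\sum_{k=3}^{n-1}g_{k-1}(\Lambda_t)\Big)|\Lambda_t|.
$$
For $1\leq k\leq n-1$, a {\bf $k$-gap} of a lex staircase $\Lambda$ is a pair $(u,t)$, with $t\geq 0$ and $u$ a monomial in $x_1,\ldots,x_{n-k}$, such that $uz^{t+1}\in\Lambda$ and $ux_{n-k}z^t\notin\Lambda$. These two monomials begin consecutive $k$-blocks inside one $(k+1)$-block. So $\Lambda$ has at most one $k$-gap, and none if it is $(k+1)$-round.

\begin{lemma}\label{LemQ}
Let $\Lambda\neq\emptyset$ be a $2$-round staircase with ideal $E$. Then
$$
Q(\Lambda)=\mu(E)s(E)+\sum_{k=1}^{n-1}\ \sum_{k\text{-gaps }(u,t)}|\Lambda_{t+1}|.
$$
\end{lemma}

\begin{proof}
Write $g_{k,t}=g_k(\partial^t\Lambda)$, $s_t=g_{1,t}=|\Lambda_t|$ and $\mu_t=\sum_{k=1}^ng_{k,t}$. For $k<n$, the difference $g_{k,t}-g_{k+1,t}$ counts the monomials $u$ in $x_1,\ldots,x_{n-k}$ with $ux_{n-k}z^t\in\Lambda$. Each of them also satisfies $uz^{t+1}\in\Lambda$. Hence
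$$
g_{k,t+1}=g_{k,t}-g_{k+1,t}+\varepsilon_{k,t},
$$
where $\varepsilon_{k,t}$ is the number of $k$-gaps with second entry $t$. In particular $s_{t+1}=s_t-g_{2,t}$. Put $\varepsilon_t=\sum_k\varepsilon_{k,t}$. If $s_{t+1}\neq0$, then $g_{n,t}=g_{n,t+1}=1$, and summing over $k$ gives $\mu_{t+1}=s_t+\varepsilon_t$. So, whether or not $s_{t+1}$ vanishes,
$$
\mu_ts_t-\mu_{t+1}s_{t+1}+\varepsilon_ts_{t+1}=(\mu_t-s_{t+1})s_t=(2g_{2,t}+g_{3,t}+\cdots+g_{n,t})s_t.
$$
Now sum over $t$, using \eqref{EqLevels}, \eqref{EqMuS} and $\sum_tg_{n,t}s_t=|\Lambda|$.
\end{proof}

We can now prove the main results.

\begin{thm}\label{ThmAll}
For each $n\geq3$ there is a constant $C_n$ such that, for all $d\geq1$ and all $[I]\in\Hilb^d\A^n$,
$$
\dim T(I)\;\leq\;\mu\big(E(d)\big)\,s\big(E(d)\big)+C_n\,d^{1-\frac1n}\;\leq\;\dim T\big(E(d)\big)+C_n\,d^{1-\frac1n}.
$$
\end{thm}

\begin{proof}
The second inequality comes from the socle maps. For the first, we may assume that $I$ is strongly stable. Define $r\geq1$ by $\binom{r+n-1}{n}\leq d<\binom{r+n}{n}$, so that $r=O(d^{1/n})$. Let $\Lambda$ be the smallest $2$-round staircase of size at least $d$, and let $E$ be its ideal. By Propositions \ref{PropT} and \ref{PropMain}(i),
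$$
\dim T(I)\leq|\Lambda|+2h_2(\Lambda)+\sum_{k=3}^{n-1}h_k(\Lambda^{[k]})+O(r^{n-1}).
$$
Let $\Gamma=\Lambda^{[k]}$. The set $\Gamma\setminus\Lambda$ lies in a single $k$-block and omits its first monomial. Thus $|\Gamma\setminus\Lambda|\leq(r+1)^{k-1}$, and $g_{k-1}(\Gamma_t)=g_{k-1}(\Lambda_t)\leq(r+1)^{n-k}$ for all $t$. By \eqref{EqZ} and Lemma \ref{LemQ},
$$
\dim T(I)\leq Q(\Lambda)+O(r^{n-1})=\mu(E)s(E)+O(r^{n-1}).
$$
Finally, at most one monomial of $\Lambda$ that lies in $E(d)$ is not divisible by $z$. By \eqref{EqMuS}, replacing $E$ by $E(d)$ changes $s$ by at most $1$ and $\mu$ by at most $n$. Both numbers are $O(r^{n-1})$, so their product changes by $O(r^{n-1})$.
\end{proof}

\begin{thm}\label{ThmExact}
Let $n\geq4$, let $r$ be sufficiently large in terms of $n$, and let $0\leq\kappa\leq r$. Then Conjecture \ref{C2} holds for $d=\binom{r+n}{n}-\binom{r-\kappa+n-1}{n-1}$, and the largest tangent space has dimension
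$$
\left[\binom{r+n}{n-1}-\binom{r-\kappa+n-1}{n-2}\right]\left[\binom{r+n-1}{n-1}-\binom{r-\kappa+n-2}{n-2}\right]+\binom{\kappa+n-2}{n-1}.
$$
\end{thm}

\begin{proof}
We have $E=E(d)=x_1^\kappa\mm^{r-\kappa}+\mm^{r+1}$, and its staircase $\Lambda$ is $(n-1)$-round. By \eqref{EqMuS}, the two brackets are $\mu(E)$ and $s(E)$. Propositions \ref{PropT} and \ref{PropMain}(ii), together with \eqref{EqZ}, show that $\dim T(I)\leq Q(\Lambda)$ for all $[I]\in\Hilb^d\A^n$.

If $\kappa=0$, then $\Lambda$ has no gaps. If $\kappa>0$, its only gap is the $(n-1)$-gap $(x_1^{\kappa-1},r-\kappa)$, and $\Lambda_{r-\kappa+1}$ consists of all monomials of degree less than $\kappa$ in $n-1$ variables. In both cases Lemma \ref{LemQ} gives $Q(\Lambda)=\mu(E)s(E)+\binom{\kappa+n-2}{n-1}$.

To see that $\dim T(E)\geq Q(\Lambda)$, let $w\in S$ be one of the $\binom{\kappa+n-2}{n-1}$ monomials of degree $\kappa-1$. For a monomial $g\in E$, set $\varphi_w(g)=wg/x_1^\kappa\in S/E$ if $x_1^\kappa$ divides $g$, and $\varphi_w(g)=0$ otherwise. This map is $S$-linear. Indeed, if $x_1^\kappa\nmid g$, then $\deg g\geq r+1$, so $\varphi_w(x_ig)=0$ for degree reasons. It is not a socle map, since $z\varphi_w(x_1^\kappa z^{r-\kappa})=wz^{r-\kappa+1}\neq0$. The $\varphi_w$ have distinct $\Z^n$-degrees, so they are linearly independent modulo socle maps.
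\end{proof}

\begin{remark}\label{RemSharp}
The maps $\varphi_w$ exist for all $n\geq3$ and all $r$; for $n=3$ they appear in \cite[Section 3]{ReS}. Taking $\kappa=r$ gives $\dim T(E)-\mu(E)s(E)\geq\binom{r+n-2}{n-1}$. Hence the error term in the first inequality of Theorem \ref{ThmAll} is not $o(d^{1-1/n})$.
\end{remark}

\section{Counterexamples for almost all lengths}\label{S4}

In this section we show that an incomplete $2$-block adds very little to the tangent space of $E(d)$. The same length is better spent on a separate fat point.

Let $n\geq3$ and $\binom{r+n-1}{n}\leq d<\binom{r+n}{n}$ with $r\geq1$. Let $\Lambda$ be the staircase of $E=E(d)$. Let $\Lambda^\circ$ be the largest $2$-round staircase contained in $\Lambda$, let $E^\circ$ be its ideal, and set $j=j(d)=|\Lambda\setminus\Lambda^\circ|$.

\begin{prop}\label{PropPartial}
We have $\dim T(E)\leq\dim T(E^\circ)+O(r)$.
\end{prop}

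\begin{proof}
We may assume $j>0$. Then $\Lambda\setminus\Lambda^\circ$ is the set $X=\{uy^iz^{a-i}:0\leq i<j\}$, where $j\leq a\leq r$ and $u$ is a monomial of degree $r-a$ in $x_1,\ldots,x_{n-2}$. The first monomial of the list that lies in $E$ is $\omega=uy^jz^{a-j}$.

For an ideal $J$ and a staircase $N$, let $\nu(J,N)$ be the dimension of $\Hom_S(J,N)$ modulo socle maps. All elements of $X$ are divisible by $z$, so $E$ and $E^\circ$ have the same $\mu$ and $s$ by \eqref{EqMuS}. We must therefore show that $\nu(E,\Lambda)\leq\nu(E^\circ,\Lambda^\circ)+O(r)$.

\smallskip
\underline{Step 1:} there is a set $G\subseteq E$ of at most $2n$ monomials such that, for any staircase $N$, a map $\varphi:E\to N$ sending $G$ into $\soc N$ is a socle map.

If a monomial $g$ is not a power of $z$, let $x_m$ be the last variable other than $z$ dividing it, and put $g^*=gz/x_m$. Let $G$ consist of $z^{r+1}$ and the monomials $g\in E$ of degree $r$ with $g^*\notin E$; note that $z^r\notin E$. For such $g$ we have $g^*<\omega\leq g$ lexicographically. So $g$ and $\omega$ share their first $m-1$ exponents, and the $m$-th exponent of $g$ exceeds that of $\omega$ by $0$ or $1$. Thus $|G|\leq2n$. Any other monomial $g\in E$ of degree $r$ or $r+1$ satisfies $z\varphi(g)=x_m\varphi(g^*)$. Since $\soc N=(0:_Nz)$, the assertion follows by descending induction on the exponent of $z$.

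\smallskip
\underline{Step 2:} we have $\nu(E,\Lambda)\leq\nu(E,\Lambda^\circ)+2nj$.

Let $V\subseteq S/E$ be the preimage of $\soc\Lambda^\circ$. It contains $\soc\Lambda$ with codimension $j$. The maps $E\to\Lambda$ that induce socle maps to $\Lambda^\circ$ are those with values in $V$. Modulo socle maps, they embed in $(V/\soc\Lambda)^G$ by Step 1.

\smallskip
\underline{Step 3:} we have $\nu(E,\Lambda^\circ)\leq\nu(E^\circ,\Lambda^\circ)+O(r)$.

Let $\varphi:E\to\Lambda^\circ$ be homogeneous of degree $\alpha\in\Z^n$. We describe it in the manner of \cite[Proposition 1.5]{RS}. Call a monomial $g\in E$ \emph{live} if the Laurent monomial $g\bfx^\alpha$ is not in $E^\circ$. For live $g$, write $\varphi(g)=c(g)g\bfx^\alpha$, with $c(g)=0$ when $g\bfx^\alpha$ has a negative exponent. By linearity, $c(x_ig)=c(g)$ whenever $g\in E$ and $x_ig$ is live. Since $\Lambda^\circ$ is $2$-round, if $g\bfx^\alpha\in\Lambda^\circ$, then all monomials of $E$ in the $2$-block of $g$ are live. We distinguish cases according to $|\alpha|=\sum\alpha_i$.

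If $|\alpha|\geq0$, then $\varphi$ is a socle map for degree reasons.

Suppose $|\alpha|\leq-2$; we claim that $\varphi$ is again a socle map. If $\varphi(z^{r+2})\neq0$, then all monomials of degree $r+2$ in $y,z$ are live. So $c(y^{r+2})=c(z^{r+2})\neq0$, which forces all $\alpha_i\geq0$, a contradiction. Hence $\varphi(z^{r+1})$ lies in the socle, and the induction of Step 1 in degree $r+1$ gives $\varphi(\mm^{r+2})=0$. Next, all monomials of degree $r+1$ are live, so by strong stability $c$ is constant on the monomials of degree $r$ in $E$. Suppose this constant is nonzero. From $c(x_1^r)\neq0$ we get $\alpha_i\geq0$ for $i\geq2$, so $\alpha_1<0$. Then $z^2\omega\bfx^\alpha$ has degree at most $r$ and a smaller exponent of $x_1$ than $u$, so it lies in $\Lambda^\circ$. This contradicts $\varphi(z^2\omega)=0$, and the claim follows.

Suppose $|\alpha|=-1$. Put $\alpha'=(\alpha_1,\ldots,\alpha_{n-2})$ and $\mathbf e=(0,\ldots,0,1)\in\Z^{n-2}$, and order $\Z^{n-2}$ lexicographically. We claim that, if $\alpha'\neq-\mathbf e$, then $\varphi$ extends to $E^\circ$ after adding a socle map. If $\alpha'\geq0$, then $x_ih\bfx^\alpha\notin\Lambda^\circ$ for all $h\in X$ and all $i$. So $\varphi$ vanishes on $\mm X$, and it extends by sending $X$ to $0$.

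Now let $\alpha'<-\mathbf e$, and set $\lambda=c(\omega)$. For $i\leq n-2$, let $B_i$ be the $2$-block of $x_i\omega$. Consecutive members of $B_i$ have a common divisor of degree $r$ in $ux_i(y,z)^{a-1}\subseteq E$. So, if all members of $B_i$ are live, then $c=\lambda$ on $B_i$. This applies to $B_{n-2}$, because $\alpha'+\mathbf e<0$. Consequently, if $\lambda\neq0$, then $\alpha_{n-1},\alpha_n\geq0$; as $\omega\bfx^\alpha$ is then a monomial, so is $u\bfx^\alpha$. Thus $\psi(f)=\lambda f\bfx^\alpha$ defines a homomorphism $\psi:(u)\to\Lambda^\circ$, understood to be zero if $\lambda=0$.

We compare $\varphi$ and $\psi$ on the monomials $x_ih$ with $h\in X$. For $i\leq n-2$ they agree: either $x_ih\bfx^\alpha\notin\Lambda^\circ$ and both vanish, or all members of $B_i$ are live. They also agree on $z\omega$. The remaining monomials are $uy^iz^{a+1-i}$ with $i<j$. These are minimal generators of $E$, and both maps send them to elements of degree $r$, which lie in the socle. After adding a socle map to $\varphi$, we therefore have $\varphi=\psi$ on $\mm X$. Then $\varphi$ extends to $E^\circ$ by using $\psi$ on $X$, as claimed.

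We are left with $\alpha'=-\mathbf e$ and $\alpha_{n-1}+\alpha_n=0$. Only $O(r)$ such degrees carry a nonzero map, and by Step 1 each of them contributes at most $2n$ to $\nu(E,\Lambda^\circ)$. This completes Step 3. Since $j\leq r$, the proposition follows.
\end{proof}

\begin{thm}\label{ThmFail}
Let $n\geq3$. The number of $d\leq N$ for which Conjecture \ref{C2} holds is $O(N^{1-\frac1{4n}})$. Moreover, there is $a_n>0$ such that, for infinitely many $d$, some $[I]\in\Hilb^d\A^n$ satisfies
$$
\dim T(I)\geq\dim T\big(E(d)\big)+a_n\,d^{\frac2n-\frac2{n^2}}.
$$
\end{thm}

\begin{proof}
Suppose $j=j(d)>0$, and let $q$ be maximal with $\binom{q+n-1}{n}\leq j$. Let $I$ be the ideal of a disjoint union of $V(E^\circ)$, a translate of $V(\mm^q)$, and enough reduced points to reach length $d$. For some constant $a>0$,
$$
\dim T(\mm^q)\geq\mu(\mm^q)s(\mm^q)=\binom{q+n-1}{n-1}\binom{q+n-2}{n-1}\geq a\,j^{2-\frac2n}.
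$$
Tangent spaces are additive over disjoint unions, so Proposition \ref{PropPartial} gives
$$
\dim T(I)-\dim T\big(E(d)\big)\geq a\,j^{2-\frac2n}-O(r).
$$
For $d=\binom{r+n-1}{n}+r$ we have $j=r$, and the second assertion follows.

Since $2-\frac2n\geq\frac43$, Conjecture \ref{C2} can hold only if $j=O(r^{3/4})$. The length $d$ is determined by $j$ and by the $2$-block that follows $\Lambda^\circ$ in the list. There are at most $(r+1)^{n-2}$ such blocks of degree $r$. So the conjecture holds for $O(r^{n-5/4})$ lengths with a given $r$, and summing over $r=O(N^{1/n})$ proves the first assertion.
\end{proof}

Theorems \ref{ThmAll} and \ref{ThmFail} leave a gap between the exponents $1-\frac1n$ and $\frac2n-\frac2{n^2}$.

\begin{question}\label{Q}
Is it true that $\dim T(I)\leq\dim T(E(d))+O\big(d^{\frac2n-\frac2{n^2}}\big)$ for all $[I]\in\Hilb^d\A^n$?
\end{question}

\end{document}
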